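\documentclass[a4paper,USenglish,cleveref,thm-restate,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\title{Short Proofs for Steiner Tree Parameterized by Multiway Cut and $K$-Free Treewidth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for Steiner Tree Parameterized by Multiway Cut and $K$-Free Treewidth}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{Steiner tree, multiway cut, treewidth, polynomial space}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\twk}{\mathsf{tw}_K}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\solve}{\textsc{Solve}}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Steiner Tree} problem asks for a cheapest tree that connects a set~$K$ of terminals in an edge-weighted graph. Jansen and Swennenhuis (ESA 2024) gave fixed-parameter algorithms for two parameters that can be far smaller than~$|K|$. We give short proofs of both of their theorems.

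The first theorem solves the problem in $2^{\Oh(|S|\log|S|)}\poly(n)$ time and polynomial space, given a multiway cut~$S$ for the terminals. We obtain it from a bounded search tree in which every branch contracts one subtree. Correctness rests on a single exchange argument, and neither matching nor color coding is needed.

The second theorem solves the problem in $2^{\Oh(k)}\poly(n)$ time, where~$k$ is the $K$-free treewidth. We obtain it by a reduction to ordinary treewidth: for every subset of every bag, we glue in a private copy of an optimal Steiner tree for that subset. The bags are found directly, by minimum cut computations.
\end{abstract}

\section{Introduction}

An instance of \textsc{Steiner Tree} consists of an undirected graph~$G$ with edge costs and a set $K\subseteq V(G)$ of \emph{terminals}. A \emph{solution} is a connected subgraph that contains~$K$, and we seek one of minimum cost. The problem is $\mathsf{NP}$-hard~\cite{Karp}, but it is fixed-parameter tractable for two classical parameters. For the number of terminals, Dreyfus and Wagner~\cite{DW} achieve time $3^{|K|}\poly(n)$, and Fomin, Kaski, Lokshtanov, Panolan, and Saurabh~\cite{FKLPS} achieve single-exponential time in polynomial space. For treewidth, a single-exponential algorithm is due to Bodlaender, Cygan, Kratsch, and Nederlof~\cite{BCKN}.

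Jansen and Swennenhuis~\cite{JS} went beyond these parameters by taking into account how well the terminals can be separated from each other. The purpose of this paper is to give simpler proofs of their two main theorems. Both algorithms below are deterministic and accept costs written in binary.

\subparagraph*{Multiway cut}
A set $S\subseteq V(G)$ is a \emph{multiway cut} for~$K$ if no two terminals lie in the same component of $G-S$. The cut itself may contain terminals.

\begin{restatable}[Jansen and Swennenhuis~\cite{JS}]{theorem}{thmcut}\label{thm:cut}
Given a graph~$G$ with costs $\cost\colon E(G)\to\mathbb{N}$, terminals $K\subseteq V(G)$, and a multiway cut~$S$ for~$K$, a minimum-cost Steiner tree can be found in $2^{\Oh(|S|\log|S|)}\poly(n)$ time and polynomial space.
\end{restatable}

The original proof enumerates \emph{$S$-connecting systems}, which describe how a solution joins up the whole of~$S$. For each system it solves a weighted matching problem, whose weights come from the algorithm of Fomin et al.~\cite{FKLPS}. Van de Voorde, Verbeken, and Ginis~\cite{VVG} recently gave another proof, which also improves the time to $2^{\Oh(|S|)}\poly(n)$. They combine the same algorithm of Fomin et al.\ with a gadget using large weights and with a polynomial-space derandomization of color coding~\cite{GRWZ}. We prove \cref{thm:cut} as stated, without this improvement, and use no outside algorithm other than shortest paths.

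\subparagraph*{$K$-free treewidth}
The \emph{$K$-free treewidth} $\twk(G,K)$ is a version of treewidth in which terminal-free subgraphs may be placed in leaf bags at no charge; see \cref{def:kfree}. It never exceeds the treewidth of~$G$ or the size of a multiway cut. The parameter is also studied in structural graph theory~\cite{HLMR}, where it has become known as \emph{torso treewidth}~\cite{torso}.

\begin{restatable}[Jansen and Swennenhuis~\cite{JS}]{theorem}{thmtw}\label{thm:tw}
Given a graph~$G$ with costs $\cost\colon E(G)\to\mathbb{N}$ and terminals $K\subseteq V(G)$, a minimum-cost Steiner tree can be found in $2^{\Oh(\twk(G,K))}\poly(n)$ time and space.
\end{restatable}

No decomposition is supplied with the input. The original proof, which is the only one we know of, computes one by translating to and from triangle-free treewidth and invoking the approximation algorithm of Jansen, de Kroon, and W{\l}odarczyk~\cite{JKW}. It then extends the dynamic program of Bodlaender et al.~\cite{BCKN} by building representative sets of subgraphs for the large leaf bags. Our proof also relies on~\cite{BCKN}, but only on its statement for ordinary treewidth. The decomposition and the large leaf bags are handled from scratch.

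\subparagraph*{Techniques}
Both proofs cut an optimal tree into pieces at a set of vertices and replace pieces by trees that we can compute. This is familiar from the \emph{full components} used in approximation algorithms~\cite{Zel}.

For \cref{thm:cut} we start from three ideas of~\cite{JS}: guess which cut vertices the solution uses, observe that fewer than~$|S|$ pieces join two or more of them, and measure the cost of routing such a piece through a terminal against that terminal's distance to the cut. The difference is that we determine only \emph{one} piece at a time. A pigeonhole argument, of a kind common in kernelization, shows that its terminal can be taken from a shortlist of length~$|S|$. We contract the piece, which shrinks the cut, and recurse.

For \cref{thm:tw} we compute an optimal Steiner tree for each subset of each bag, and let these trees stand in for the graph. Inside~$G$ they may cross in complicated ways, so we take copies that meet only in bag vertices. This preserves the optimum, and since each copy is a tree, the width grows by at most two. To find the bags we adapt the treewidth approximation of Robertson and Seymour~\cite{RS}. Its boundary set either has a balanced separator or lies mostly in one large leaf bag. This dichotomy is taken from~\cite{JKW}. In our setting the second case is settled by one minimum cut towards~$K$.

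\subparagraph*{Organization}
\Cref{sec:cut} proves \cref{thm:cut}. \Cref{sec:decomp} computes the decomposition that \cref{sec:tw} uses to prove \cref{thm:tw}. \Cref{sec:conclusion} lists two questions.

We follow the terminology of~\cite{book}. We write $d(u,v)$ and $d(u,S)$ for distances, and $N(C)$ for the set of vertices outside~$C$ with a neighbor in~$C$. The factor $\poly(n)$ includes a polynomial in the bit length of the costs. We assume that the input has $|K|\ge 2$ and that~$G$ is connected, since components without terminals can be discarded. We also assume that all costs are positive, so that optimal solutions are trees. To ensure this, replace each cost~$c$ by $nc+1$. As a tree has fewer than~$n$ edges, an optimal tree for the new costs is optimal for the old ones.

\section{Polynomial-space branching parameterized by multiway cut}\label{sec:cut}

\subsection{Pieces and shortlists}

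Let~$F$ be a tree with at least one edge, and let~$X$ be a set that meets~$V(F)$. The \emph{$X$-pieces} of~$F$ are the following subtrees: each edge with both ends in~$X$, and each component of $F-X$ together with the edges joining it to~$X$. The pieces partition~$E(F)$, and each of them meets~$X$. A path in~$F$ between two vertices of~$X$ breaks at~$X$ into subpaths that each stay in one piece. This gives the following.

\begin{observation}\label{obs:replace}
If each $X$-piece~$P$ of~$F$ is replaced by a connected graph containing $V(P)\cap X$, then the union of these graphs is connected and contains $V(F)\cap X$.
\end{observation}

For a nonempty set $Y\subseteq V(G)$ and a vertex~$v$, let $T(Y,v)$ be a minimum-cost tree in~$G$ containing $Y\cup\{v\}$, and let $c_Y(v)$ be its cost. The next lemma is the Dreyfus--Wagner algorithm~\cite{DW}, run with or without its table. We include the proof for completeness.

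\begin{lemma}\label{lem:dw}
Given~$Y$, trees $T(Y,v)$ for all $v\in V(G)$ can be computed in $3^{|Y|}\poly(n)$ time, or in $|Y|^{|Y|}\poly(n)$ time and polynomial space.
\end{lemma}
\begin{proof}
If $|Y|=1$, the trees are shortest paths. Otherwise
\[
c_Y(v)=\min\bigl(d(v,u)+c_{Y_1}(u)+c_{Y_2}(u)\bigr),
\]
where~$u$ ranges over $V(G)$ and $\{Y_1,Y_2\}$ over the partitions of~$Y$ into two nonempty sets. Indeed, each term is the total cost of three graphs whose union connects $Y\cup\{v\}$. Conversely, root $T(Y,v)$ at~$v$ and let~$u$ be the lowest common ancestor of~$Y$. The subtree rooted at~$u$ splits into two edge-disjoint trees through~$u$ that cover the two sides of such a partition.

Tabulating the recurrence gives the first bound. For the second, use a recursive procedure that returns the trees for all~$v$ at once, and that calls itself once for each nonempty proper subset of~$Y$. The depth is at most~$|Y|$, so polynomial space suffices. Each call corresponds to a strictly decreasing chain of nonempty sets starting at~$Y$. Such a chain is determined by how many of its sets contain each $y\in Y$, so there are at most $|Y|^{|Y|}$ calls.
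\end{proof}

Now let~$S$ be a multiway cut with $S\subseteq K$. For nonempty $Y\subseteq S$, the \emph{shortlist}~$K_Y$ consists of the~$|S|$ terminals $t\in K$ with the smallest values of
\[
\sigma_Y(t)=c_Y(t)-d(t,S),
\]
with ties broken arbitrarily.

\begin{lemma}\label{lem:exchange}
If $S\subseteq K$ is a multiway cut and $|S|\ge2$, then there are $Y\subseteq S$ with $|Y|\ge2$ and $t\in K_Y$ such that some optimal solution contains $T(Y,t)$.
\end{lemma}
\begin{proof}
Consider the $S$-pieces of an optimal tree~$F$. Since~$S$ is a multiway cut, each contains at most one terminal outside~$S$. Call a piece a \emph{link} if it contains at least two vertices of~$S$. There is a link, because~$F$ connects~$S$. There are at most $|S|-1$ links: if we root~$F$ in~$S$, then each link contains the edge from some non-root vertex of~$S$ to its parent.

Fix a link~$P$ and put $Y=V(P)\cap S$. Let~$u$ be the terminal of~$P$ outside~$S$, or any vertex of~$Y$ if there is none. Then $\cost(P)\ge c_Y(u)$. If $u\in K_Y$, we replace~$P$ by $T(Y,u)$ and are done by \cref{obs:replace}.

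Suppose that $u\notin K_Y$. At most $|S|-1$ terminals outside~$S$ lie on links. Hence some $t\in K_Y$ either lies outside~$S$, on a piece~$Q$ that is not a link, or belongs to~$S$, in which case we let~$Q$ be the single vertex~$t$. In both cases~$Q$ has exactly one vertex in~$S$, and $\cost(Q)\ge d(t,S)$. Replace~$P$ by $T(Y,t)$, replace~$Q$ by its vertex in~$S$, and add a shortest path from~$u$ to~$S$. The result is connected by \cref{obs:replace}, and it still contains every terminal. The cost increases by at most
\[
c_Y(t)+d(u,S)-c_Y(u)-d(t,S)=\sigma_Y(t)-\sigma_Y(u)\le 0. \qedhere
\]
\end{proof}

\subsection{The algorithm}

\thmcut*
\begin{proof}
We first give a procedure $\solve(G,K,S)$ for connected~$G$ and $\emptyset\ne S\subseteq K$.
\begin{enumerate}
\item If $S=\{z\}$, return the union of shortest paths from the terminals to~$z$.
\item Otherwise, branch over all $Y\subseteq S$ with $|Y|\ge2$ and all $t\in K_Y$. Contract $T=T(Y,t)$ to a vertex~$z$, dropping loops and keeping a cheapest edge among parallel ones. Call the resulting graph~$G'$, and put
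\[
K'=(K\setminus V(T))\cup\{z\},\qquad S'=(S\setminus V(T))\cup\{z\}.
\]
The candidate of this branch is~$T$ together with the edges of~$G$ that correspond to the output of $\solve(G',K',S')$. Return the cheapest candidate.
\end{enumerate}
The recursive call is valid: we have $S'\subseteq K'$, and $G'-S'$ is a subgraph of $G-S$. Moreover, $|S'|\le|S|-(|Y|-1)<|S|$.

We prove optimality by induction on~$|S|$. If $S=\{z\}$, then any solution contains paths from the other terminals to~$z$. These run through different components of $G-z$ and so are edge-disjoint, which shows that Step~1 is optimal. In Step~2 every candidate is a solution. In the branch given by \cref{lem:exchange}, some optimal solution~$F$ contains~$T$. Contracting~$T$ in~$F$ gives a solution for $(G',K')$ of cost at most $\cost(F)-\cost(T)$, so this branch produces an optimal candidate.

Let $s=|S|$. A node of the search tree is reached by choices $(Y_1,t_1),\dots,(Y_j,t_j)$ with $\sum_i(|Y_i|-1)<s$. Since $|Y_i|\ge2$, this implies $\sum_i(|Y_i|+1)<3s$. Encode each choice by the positions of the vertices of~$Y_i$ in the current cut, followed by the position of~$t_i$ in the shortlist. The node is then described by a word of length less than~$3s$ over~$2s$ letters, so there are at most $(2s)^{3s}$ nodes. By \cref{lem:dw}, each takes $2^s s^s\poly(n)$ time and polynomial space. The depth is less than~$s$, so the total space is polynomial.

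Finally, let~$S$ be an arbitrary multiway cut. Consider each nonempty set~$U$ with $K\cap S\subseteq U\subseteq S$ for which $K\cup U$ lies in one component~$G_U$ of $G-(S\setminus U)$. As $G_U-U$ is a subgraph of $G-S$, we may run $\solve(G_U,K\cup U,U)$, and this returns a solution for $(G,K)$. We output the cheapest one. An optimal tree~$F$ meets~$S$ because $|K|\ge2$, and the choice $U=V(F)\cap S$ gives cost at most $\cost(F)$. Trying all~$U$ multiplies the time by at most~$2^s$.
\end{proof}

\section{Finding a $K$-free decomposition}\label{sec:decomp}

We recall the parameter of \cref{thm:tw}.

\begin{definition}[\cite{JS}]\label{def:kfree}
A \emph{tree $K$-free-decomposition} of~$G$ consists of a rooted tree decomposition $(\T,\chi)$ of~$G$ and a set $L\subseteq V(G)\setminus K$, such that each vertex of~$L$ occurs in just one bag and this bag belongs to a leaf. Its width is the least $k\ge0$ such that $|\chi(x)\setminus L|\le k+1$ for all nodes~$x$. The minimum possible width is denoted by $\twk(G,K)$.
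\end{definition}

An \emph{$(A,B)$-separator} is a vertex set, possibly intersecting $A\cup B$, that meets every path from~$A$ to~$B$. A minimum one can be found by a maximum flow computation. Given~$k$ and $W\subseteq V(G)$, call a vertex set~$Z$ \emph{good} if $|Z|\le k+1$ and each component of $G-Z$ that contains a terminal has at most $2k+2$ vertices in~$W$.

\begin{lemma}\label{lem:separator}
Given $G$, $K$, $k$, and a nonempty set~$W$ of at most $3k+4$ vertices, in $2^{\Oh(k)}\poly(n)$ time we can find a good set or conclude that $\twk(G,K)>k$.
\end{lemma}
\begin{proof}
For each $A\subseteq W$ and each $B\in\{W\setminus A,\,K\}$, compute a minimum $(A,B)$-separator and test whether it is good. We show that some test succeeds if there is a decomposition $(\T,\chi,L)$ of width at most~$k$.

Let~$x$ be a deepest node such that the bags in its subtree cover more than half of~$W$. A component of $G-\chi(x)$ either avoids these bags or is covered by the subtree of one child of~$x$. So it has at most $|W|/2\le 2k+2$ vertices in~$W$. Put $Z_0=\chi(x)\setminus L$. The vertices of $\chi(x)\cap L$ have all their neighbors in~$\chi(x)$. Hence each component of $G-Z_0$ either lies in~$L$, and then has no terminal, or is a component of $G-\chi(x)$. Thus~$Z_0$ is good.

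Partition~$W$ into \emph{classes}: its nonempty intersections with the components of $G-Z_0$, and a singleton for each vertex of $W\cap Z_0$. Starting from $A=\emptyset$, add classes to~$A$, largest first, until $|W\setminus A|\le2k+2$.

If $|A|\le2k+2$, take $B=W\setminus A$. Then~$Z_0$ is an $(A,B)$-separator, so a minimum one~$Z$ has size at most $k+1$. Each component of $G-Z$ avoids~$A$ or avoids~$B$, so~$Z$ is good.

If $|A|>2k+2$, take $B=K$. Before its last class was added, $A$ had at most $k+1$ vertices. So the last class has more than $k+1$ vertices, and by the order of insertion it is the only class of~$A$. As~$Z_0$ is good, the component of $G-Z_0$ containing~$A$ has no terminal. Hence~$Z_0$ is an $(A,K)$-separator, and a minimum one~$Z$ has size at most $k+1$. Each component of $G-Z$ with a terminal avoids~$A$, so~$Z$ is good.
\end{proof}

It is convenient to leave the terminal-free parts out of the bags, as Hodor, La, Micek, and Rambaud~\cite{HLMR} do. A \emph{tree decomposition of $(G,K)$} is a tree decomposition of $G[X]$, for some $X\supseteq K$, such that for every component~$C$ of $G-X$ some bag contains~$N(C)$.

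\begin{theorem}\label{thm:decomp}
Given $G$, $K$, and~$k$, in $2^{\Oh(k)}\poly(n)$ time we can find a tree decomposition of $(G,K)$ of width at most $4k+4$ with at most $|K|+1$ bags, or conclude that $\twk(G,K)>k$.
\end{theorem}
\begin{proof}
We grow a set~$X$ and a tree decomposition of $G[X]$ of width at most $4k+4$. Throughout, every component~$C$ of $G-X$ satisfies two conditions:
\begin{enumerate}
\item some bag contains $N(C)$;
\item if~$C$ contains a terminal, then $|N(C)|\le3k+3$.
\end{enumerate}
We start with $X=\emptyset$ and one empty bag, and we are done once $K\subseteq X$.

Otherwise, pick $t\in K\setminus X$ and let~$C$ be its component in $G-X$. Apply \cref{lem:separator} to $W=N(C)\cup\{t\}$. Unless it reports $\twk(G,K)>k$, we get a good set~$Z$. Attach the new bag $W^+=W\cup(Z\cap C)$, which has at most $4k+5$ vertices, to a bag containing~$N(C)$, and add~$W^+$ to~$X$. The new vertices of~$X$ lie in~$C$, and their neighbors in~$X$ lie in~$W^+$. So we again have a tree decomposition of $G[X]$.

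Only~$C$ is affected, and each new component $D\subseteq C$ satisfies $N(D)\subseteq W^+$. This gives the first condition. For the second, note that~$D$ avoids~$Z$ and so lies in a component~$D'$ of $G-Z$. A neighbor of~$D$ outside~$Z$ belongs to~$D'$ and to $W^+\setminus Z\subseteq W$. If~$D$ contains a terminal, then so does~$D'$, and therefore
\[
|N(D)|\le|Z|+|W\cap D'|\le(k+1)+(2k+2)=3k+3.
\]
Each round adds a terminal to~$X$, so there are at most~$|K|$ rounds.
\end{proof}

\section{Single-exponential algorithm parameterized by $K$-free treewidth}\label{sec:tw}

We reduce to the following result on ordinary treewidth.

\begin{proposition}[{Bodlaender, Cygan, Kratsch, and Nederlof~\cite[Section~3.3]{BCKN}}]\label{prop:bckn}
Given a graph with positive integer edge costs, a set of terminals, and a tree decomposition of width~$w$, a minimum-cost Steiner tree can be computed deterministically in time $2^{\Oh(w)}$ times a polynomial in the input length.
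\end{proposition}

Their algorithm is stated for the optimum value. A tree is recovered as usual, by deleting edges one at a time as long as this value does not change.

\thmtw*
\begin{proof}
Run \cref{thm:decomp} for $k=0,1,2,\dots$ until it returns a decomposition, which happens for some $k\le\twk(G,K)$. Let $X\supseteq K$ be the union of its bags, and let~$\mathcal{Y}$ be the family of all nonempty subsets of bags. Then $|\mathcal{Y}|\le2^{4k+5}(n+1)$.

For each $Y\in\mathcal{Y}$, compute a minimum-cost Steiner tree for~$Y$ in~$G$ using \cref{lem:dw}. Let~$T_Y$ be a copy of this tree, with the same edge costs, in which the vertices of~$Y$ are kept and \emph{all other vertices are new and private to~$T_Y$}. Define
\[
H=\bigcup_{Y\in\mathcal{Y}}T_Y .
\]
This graph contains~$X$ and is built in $2^{\Oh(k)}\poly(n)$ time.

\begin{claim}\label{clm:width}
A tree decomposition of~$H$ of width at most $4k+6$ can be built in time polynomial in~$n$ and~$|\mathcal{Y}|$.
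\end{claim}
\begin{claimproof}
Start with the decomposition of $G[X]$. For each $Y\in\mathcal{Y}$, take a decomposition of the tree~$T_Y$ with bags of size at most two, add~$Y$ to all of its bags, and attach it to an original bag containing~$Y$. Every edge of~$H$ is now covered. The bags containing any given vertex form a subtree, because~$T_Y$ shares only the vertices of~$Y$ with the rest. Every bag has at most $(4k+5)+2$ vertices.
\end{claimproof}

\begin{claim}\label{clm:optimum}
The instances $(G,K)$ and $(H,K)$ have the same optimum, and an optimal solution in~$H$ yields one in~$G$ in polynomial time.
\end{claim}
\begin{claimproof}
Map each vertex of~$H$ to its original in~$G$. This map fixes~$K$ and sends edges to edges of the same cost. So the image of a solution in~$H$ is a solution in~$G$ of no greater cost.

Conversely, let~$F$ be an optimal tree in~$G$. Let~$P$ be an $X$-piece of~$F$ and put $Y=V(P)\cap X$. Either~$P$ is an edge of $G[X]$, or $P-X$ lies in a component~$C$ of $G-X$ and $Y\subseteq N(C)$. In both cases~$Y$ lies in a bag, so $Y\in\mathcal{Y}$. Since~$P$ connects~$Y$ in~$G$, we have $\cost(T_Y)\le\cost(P)$. Replace every piece by its tree~$T_Y$. By \cref{obs:replace}, this gives a connected subgraph of~$H$ that contains $V(F)\cap X\supseteq K$ and costs at most $\cost(F)$.
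\end{claimproof}

We apply \cref{prop:bckn} to $(H,K)$ with the decomposition of \cref{clm:width}, and map the result back to~$G$ by \cref{clm:optimum}. The total time, and hence also the space, is $2^{\Oh(k)}\poly(n)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived both theorems of Jansen and Swennenhuis from the replacement of pieces of an optimal tree. For a multiway cut, one exchange justifies a branching rule. For $K$-free treewidth, disjoint copies of optimal trees reduce the problem to ordinary treewidth.

Our search tree spends $\Oh(\log|S|)$ bits on each cut vertex. Can the single-exponential bound of Van de Voorde, Verbeken, and Ginis~\cite{VVG} also be reached in polynomial space by an exchange argument, without color coding?

The reduction of \cref{sec:tw} is sound because a solution stays feasible when copies of a vertex are identified. This fails for problems that demand disjointness, such as finding a shortest simple cycle through all terminals, which is raised in~\cite{JS}. Is there a replacement of small treewidth for the terminal-free parts in that problem too?

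\end{document}
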